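\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\tp}{\mathsf T}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
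\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Highly entangled states invariant under partial transposition]{A construction of highly entangled states\\ invariant under partial transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum states on $\C^n\ot\C^n$ which are equal to their partial transposes and have Schmidt number $n-O(\sqrt{n\log n})$. For $m\ge 34\,n\log_2(4n)$, we show that the Schmidt numbers of the states on $\C^m\ot\C^n$ invariant under transposition of $\C^n$ are exactly $1,\ldots,n-1$. This answers a question of Huber, Lami, Lancien and M\"uller-Hermes, completely in the second case and to leading order in the first.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum states with positive partial transpose, or PPT states, cannot be distilled, and it is hard to produce examples whose entanglement involves many dimensions. The number of dimensions involved is measured by the \emph{Schmidt number} of Terhal and Horodecki \cite{TH}. View the vectors of $\C^m\ot\C^n$ as $m\times n$ matrices. Then the Schmidt number $\SN(\rho)$ of a positive semidefinite operator $\rho$ is the least $r$ such that $\rho$ is a sum of operators $\proj{x}$ with $x$ of rank at most $r$. It equals $1$ on separable states and never exceeds $\min(m,n)$.

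PPT states on $\C^n\ot\C^n$ with Schmidt number linear in $n$ were found by Huber, Lami, Lancien and M\"uller-Hermes \cite{HLLM}. Later constructions, such as \cite{PV,KG}, reached $n/2+O(1)$. Very recently, Johnston and Lovitz \cite{JL} obtained $n-O(\sqrt n)$, and also $n-1$ on $\C^m\ot\C^n$ when $m$ is large enough.

Much less is known if $\rho$ is required to be \emph{equal} to its partial transpose $\rho^\Gamma$. Here and below $\Gamma$ transposes the second factor $\C^n$, and $2\le n\le m$. The requirement is a real restriction: for $n=2$ it forces $\rho$ to be separable \cite{KCKL}, although entangled PPT states exist on $\C^4\ot\C^2$. The authors of \cite{HLLM} ask which values the Schmidt number takes on these invariant states, and prove in their Section V that
\begin{equation}\label{upper}
\rho=\rho^\Gamma\quad\Longrightarrow\quad \SN(\rho)\le n-1.
\end{equation}
They also obtain invariant examples by adding a qubit to the transposed factor of a PPT state. This doubles the dimension of that factor, so the method cannot give more than $n/2$, even when it is applied to the states of \cite{JL}. We know of no earlier invariant state with Schmidt number above $n/2+O(1)$.

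In this paper we show that the factor $2$ can be removed and that \eqref{upper} is sharp. We work with real linear combinations of projectors onto real product vectors, for which invariance is automatic. Some of the coefficients are negative; they come from the Lagrange formula for the value of a polynomial at a transcendental point. Positivity is restored by adding a large separable operator of small rank, chosen so that it does not destroy the entanglement.

\medskip

For equal local dimensions we can impose more symmetry. Call an operator on $(\C^n)^{\ot \ell}$ \emph{totally symmetric} if its entries $\rho_{i_1\ldots i_\ell,\,j_1\ldots j_\ell}$ are real and invariant under all permutations of the $2\ell$ indices. Such an operator is supported on the symmetric subspace and is fixed by every partial transposition. Its partial traces are again totally symmetric.

\begin{mainthm}\label{balanced}
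Let $n\ge2$ and $\ell\ge 2$. There is a totally symmetric state on $(\C^n)^{\ot\ell}$ whose two-party marginal $\rho$ satisfies
\[
\SN(\rho)\ge n-21\sqrt{n\log_2(4n)}.
\]
In particular, the largest Schmidt number of a state $\rho=\rho^\Gamma$ on $\C^n\ot\C^n$ is $(1-o(1))\,n$.
\end{mainthm}

Since $\ell$ is arbitrary, $\rho$ can be made to pass any prescribed level of the Doherty--Parrilo--Spedalieri hierarchy of separability tests \cite{DPS}.

When the first factor is larger than the second by a logarithmic factor, the answer is exact.

\begin{mainthm}\label{unbalanced}
Let $n\ge 2$ and $m\ge 34\,n\log_2(4n)$. The Schmidt numbers of the states $\rho=\rho^\Gamma$ on $\C^m\ot\C^n$ are exactly $1,2,\ldots,n-1$. Each value is taken by a real state, which is then invariant under transposition of either factor.
\end{mainthm}

The proofs involve general choices, so we do not write the states down numerically. The error term of Theorem \ref{balanced} exceeds that of \cite{JL} for arbitrary PPT states by a factor of order $\sqrt{\log n}$, and we do not determine the exact maximum for $m=n$.

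\medskip

In \S\ref{sec:systems} we reduce both theorems to the construction of affine spaces of matrices that stay away from the matrices of low rank. We build such a space in \S\ref{sec:unbalanced} and deduce Theorem \ref{unbalanced}. In \S\ref{sec:balanced} we turn it into a space of symmetric matrices of the right size, which gives Theorem \ref{balanced}. Intermediate values of $m$ and a consequence for positive maps are treated in \S\ref{sec:remarks}.

\section{Admissible systems}\label{sec:systems}

We identify $a\ot b$ with the matrix $ab^\tp$ and use the inner product $\langle x,y\rangle=\tr(x^*y)$. The singular values of $x$ are $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$. Positive semidefinite operators of Schmidt number at most $r$ form a closed convex cone, which is preserved by compression to a product of subspaces. We do not normalize traces, since this does not affect the Schmidt number.

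We treat two situations together. Each consists of a space of matrices $H$ and a spanning set $\cP\subset H$:
\begin{align*}
&\text{rectangular case:}& H&=\C^m\ot\C^n,& \cP&=\{a\ot b : a\in\R^m,\ b\in\R^n\};\\
&\text{symmetric case:}& H&=S^2\C^n\subset\C^n\ot\C^n,& \cP&=\{a\ot a : a\in\R^n\}.
\end{align*}
A real linear combination of operators $\proj p$ with $p\in\cP$ is real and fixed by $\Gamma$. In the symmetric case it is totally symmetric.

An \emph{admissible system} consists of elements $p_1,\ldots,p_N$ of $\cP$, real numbers $A_1,\ldots,A_N$, and a complex subspace $L\subset H$ spanned by elements of $\cP$, such that the matrix $v=\sum_s A_sp_s$ satisfies
\begin{equation}\label{admissible}
\sum_{s=1}^N A_s\,|\langle p_s,y\rangle|^2=|\langle v,y\rangle|^2\qquad\text{for all $y\in H$ orthogonal to $L$.}
\end{equation}
For a set of matrices $\cA$, define the \emph{border rank} $\brk(\cA)$ to be the largest $r$ with $\inf_{x\in\cA}\sigma_r(x)>0$, or $0$ if there is no such $r$. The border rank of an admissible system is $\brk(v+L)$.

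Signed sums of point evaluations are used in a similar way in the study of sums of squares, see \cite{Ble}. The operator $\Theta$ in the next proof is a Schmidt number witness in the sense of \cite{SBL}.

\begin{lem}\label{criterion}
Suppose that $H$ carries an admissible system of border rank at least $r\ge1$. Then some real linear combination $\rho$ of operators $\proj p$, $p\in\cP$, is positive definite on $H$ and has $\SN(\rho)\ge r$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $H$ onto $L^\perp$ and put $w=\Pi v$. Let $Y$ be the closure of the set of all $\Pi x$, where $x\in H$ has rank less than $r$. If $w$ belonged to $Y$, there would be $x_i$ of rank less than $r$ and $l_i\in L$ with $v+l_i-x_i\to0$. This would give $\sigma_r(v+l_i)\to0$, against the hypothesis. So $w\notin Y$, and in particular $w\ne0$.

The set $Y$ is closed and stable under complex scalars. By compactness of its unit sphere, there is $\eta>0$ such that $|\langle w,y\rangle|^2\le(1-\eta)\|w\|^2\|y\|^2$ for all $y\in Y$. Hence the operator
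\[
\Theta=(1-\eta)\,\Pi-\|w\|^{-2}\,\proj w
\]
satisfies $\langle x,\Theta x\rangle\ge0$ for every $x\in H$ of rank less than $r$. The vectors in any decomposition of a positive semidefinite operator lie in its range. Therefore such an operator $\rho$ on $H$ has $\SN(\rho)\ge r$ as soon as $\tr(\Theta\rho)<0$.

Put $F=\sum_sA_s\proj{p_s}$. Condition \eqref{admissible} says that $\Pi F\Pi=\proj w$, so
\[
\tr(\Theta F)=-\eta\|w\|^2<0.
\]
Choose bases of $H$ and of $L$ contained in $\cP$, and let $G$ and $B$ be the respective sums of the operators $\proj p$ over these bases. Then $G$ is positive definite, $B$ is positive semidefinite with kernel $L^\perp$, and $\tr(\Theta B)=0$.

Fix $\delta>0$ so small that $\tr(\Theta(F+\delta G))<0$. The Hermitian form of $F+\delta G$ is positive definite on $L^\perp=\Ker B$. By taking a Schur complement, we see that
\[
\rho=F+\delta G+\lambda B
\]
is positive definite on $H$ for large $\lambda$. The number $\tr(\Theta\rho)$ does not depend on $\lambda$, so it is negative.
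\end{proof}

\begin{rem}\label{image}
Admissibility is preserved by the maps $x\mapsto Px$ in the rectangular case and $x\mapsto Q^\tp xQ$ in the symmetric case, for real matrices $P$ and $Q$ of any compatible size. Indeed such a map $\Psi$ sends elements of $\cP$ to elements of the new set $\cP$. If $y$ is orthogonal to $\Psi(L)$, then $\Psi^*y$ is orthogonal to $L$, and we may apply \eqref{admissible} to $\Psi^*y$.
\end{rem}

\section{The rectangular case}\label{sec:unbalanced}

Here we construct an admissible system of border rank at least $n-1$, in which both the number of rows and $\dim L$ are $O(n\log n)$.

\subsection{Short relations among the values of a polynomial}

Let $V_k$ be the space of complex polynomials of degree less than $k$ in a variable $z$. The lemma below records the intermediate results of a real form of the fast Fourier transform \cite{CT}. Its last part is the privacy property of Shamir's secret sharing scheme \cite{Sha}, extended to these intermediate results. The idea that such results can hide the value of a polynomial at a general point occurs in the work of Goudarzi, Joux and Rivain on masking \cite{GJR}.

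\begin{lem}\label{fft}
Let $k$ be a power of $2$, put $M=2k\log_2k$ and $N=k+M$, and let $\tau\in\R$ be transcendental. There are linear forms $\omega_1,\ldots,\omega_N$ on $V_k$, real numbers $A_1,\ldots,A_N$, and a set $\cR\subset\R^N$ of $M$ vectors, each with exactly three non-zero coordinates, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{fft1} A vector $y\in\C^N$ satisfies $\sum_sc_sy_s=0$ for all $c\in\cR$ if and only if $y=(\omega_s(f))_s$ for some $f\in V_k$.
\item\label{fft2} For all $f\in V_k$ we have $\sum_sA_s\omega_s(f)=f(\tau)$ and $\sum_sA_s|\omega_s(f)|^2=|f(\tau)|^2$.
\item\label{fft3} For every set $E$ of fewer than $k$ indices, there is $f\in V_k$ such that $\omega_s(f)=0$ for all $s\in E$ and $f(\tau)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varphi(z)=z^2-2$. Every point of the interval $(-2,2)$ has two preimages under $\varphi$, both non-zero and in the same interval. Define $Z_1=\{-1,1\}$ and $Z_{2k}=\varphi^{-1}(Z_k)$. Then $Z_k$ consists of $2k$ non-zero real algebraic numbers.

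We construct the list of forms and the relations by induction, so that \ref{fft1} holds, the forms have algebraic coefficients in the monomial basis, and evaluation at each point of $Z_k$ occurs in the list. For $k=1$ we take the single form giving the value of a constant, and no relation.

To pass from $k$ to $2k$, write $f\in V_{2k}$ uniquely as
\[
f(z)=f_0(\varphi(z))+z\,f_1(\varphi(z)),\qquad f_0,f_1\in V_k.
\]
The new list consists of the forms $\omega_s(f_0)$, the forms $\omega_s(f_1)$, and the $4k$ evaluations $f(\zeta)$ for $\zeta\in Z_{2k}$. We take two copies of the old relations and add, for each $\zeta\in Z_{2k}$, the three-term relation
\[
f(\zeta)-f_0(\varphi(\zeta))-\zeta\,f_1(\varphi(\zeta))=0.
\]
The old relations say that the first two groups of coordinates come from some $f_0$ and $f_1$. The new ones say that the remaining coordinates are the values of $f$. This proves \ref{fft1}. The number of relations is $2M+4k=4k\log_2(2k)$, and the number of forms exceeds it by $2k$.

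By Lagrange interpolation there are real numbers $A_\zeta$ such that $g(\tau)=\sum_{\zeta\in Z_k}A_\zeta\, g(\zeta)$ whenever $\deg g<2k$. Let $A_s$ be the total weight that this formula puts on $\omega_s$, after choosing an index in the list for each evaluation. Applying the formula to $f$ and to $f\bar f$, where $\bar f$ has the conjugate coefficients, we get \ref{fft2}.

Finally, fewer than $k$ homogeneous linear equations with algebraic coefficients have a non-zero solution $f\in V_k$ with algebraic coefficients. Such a polynomial does not vanish at $\tau$, which proves \ref{fft3}.
\end{proof}

\subsection{Proof of Theorem \ref{unbalanced}}

Fix $n\ge2$, and let $k$ be the power of $2$ with $2n\le k<4n$. We keep the notation of Lemma \ref{fft}. We attach a product vector to each form $\omega_s$ and six product vectors to each relation. We then check admissibility and bound the border rank.

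\subsubsection{General linear forms}

For $\beta\in\C^n$ we write $\beta(u)=\beta^\tp u$.

\begin{lem}\label{general}
There are $\beta_1,\ldots,\beta_N\in\R^n$ with the following property. For each two-dimensional subspace $U\subset\C^n$ there is a set $E$ of at most $2n-4$ indices such that the restrictions $\beta_s|_U$, for $s\notin E$, are non-zero and pairwise non-proportional.
\end{lem}

\begin{proof}
Put $d=2n-3$ and fix $U$. The property fails for $U$ exactly when the non-zero vectors among the $\beta_s|_U$ define at most $N-d$ distinct points of $\PP(U^*)$. Such a tuple of restrictions is described by $N-d$ points of $\PP(U^*)$, by $N$ scalars, and by finitely many choices. So these tuples have codimension at least $d$ in $(U^*)^N$. The same bound holds for their preimage in $(\C^n)^N$.

Since $\dim\Gr(2,n)=2n-4<d$, the tuples that fail for some $U$ lie in a proper algebraic subset of $(\C^n)^N$. The real tuples are Zariski dense, so one of them lies outside this subset.
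\end{proof}

\subsubsection{The system}\label{the system}

Let
\[
m_0=N+3M=k+8k\log_2k.
\]
Denote the standard basis vectors of $\R^{m_0}$ by $e_s$, for $1\le s\le N$, and by $g^c_{st}$, where $c\in\cR$ and $\{s,t\}$ is one of the three pairs contained in $\supp c$. We put
\[
p_s=e_s\ot\beta_s,\qquad v=\sum_sA_sp_s.
\]
For each $c\in\cR$, we define six real product vectors:
\begin{align*}
q^c_s&=\Big(c_se_s-\sum_{t\in\supp c,\ t\ne s}g^c_{st}\Big)\ot\beta_s,&&\text{for $s\in\supp c$},\\
q^c_{st}&=g^c_{st}\ot(\beta_s+\beta_t),&&\text{for $\{s,t\}\subset\supp c$}.
\end{align*}
Let $L\subset\C^{m_0}\ot\C^n$ be the span of all of them. Since $4\le k<4n$, we have
\begin{equation}\label{sizes}
m_0<34\,n\log_2(4n),\qquad \dim L\le 6M<48\,n\log_2(4n).
\end{equation}

\subsubsection{Admissibility}\label{admissibility}

In the sum of the six vectors attached to $c$, the terms containing $g^c_{st}$ cancel. Hence
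\begin{equation}\label{relation in L}
\sum_sc_sp_s\in L\qquad\text{for all $c\in\cR$.}
\end{equation}
If $y$ is orthogonal to $L$, the numbers $\langle p_s,y\rangle$ therefore satisfy all the relations in $\cR$. By part \ref{fft1} of Lemma \ref{fft}, they are equal to $\omega_s(f)$ for some $f\in V_k$. By part \ref{fft2}, both sides of \eqref{admissible} are then equal to $|f(\tau)|^2$.

\subsubsection{The border rank}

We now prove that
\begin{equation}\label{border}
\brk(v+L)\ge n-1.
\end{equation}
Write an element of $v+L$ as
\[
x=v+\sum_{c,\,s}\lambda^c_s\,q^c_s+\sum_{c,\,\{s,t\}}\lambda^c_{st}\,q^c_{st}.
\]
Its rows indexed by $g^c_{st}$ and by $e_s$ are, respectively,
\begin{equation}\label{rows}
(\lambda^c_{st}-\lambda^c_s)\beta_s+(\lambda^c_{st}-\lambda^c_t)\beta_t
\qquad\text{and}\qquad
\Big(A_s+\sum_{c:\,s\in\supp c}c_s\lambda^c_s\Big)\beta_s.
\end{equation}

Suppose that $\sigma_{n-1}(x_i)\to0$ for some sequence $x_i\in v+L$. We omit the index $i$ from the coefficients $\lambda$, which need not be bounded. There are orthonormal pairs $u_i,u_i'\in\C^n$ with $x_iu_i\to0$ and $x_iu_i'\to0$. After passing to a subsequence, these pairs converge to a basis of a two-dimensional subspace $U$. Let $E$ be the set given by Lemma \ref{general} for $U$.

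Take distinct $s,t\in\supp c\setminus E$. The $2\times2$ matrix of values of $\beta_s,\beta_t$ on $u_i,u_i'$ converges to an invertible matrix. So both coefficients in the first expression in \eqref{rows} tend to zero, and
\begin{equation}\label{equal}
\lambda^c_s-\lambda^c_t\to0.
\end{equation}
Next, for $s\notin E$ the form $\beta_s$ is non-zero on $U$, so the second expression gives
\begin{equation}\label{vanish}
A_s+\sum_{c:\,s\in\supp c}c_s\lambda^c_s\to0.
\end{equation}

We have $|E|<k$, so part \ref{fft3} of Lemma \ref{fft} provides $f\in V_k$ with $\omega_s(f)=0$ for $s\in E$ and $f(\tau)\ne0$. Multiply \eqref{vanish} by $\omega_s(f)$ and sum over $s\notin E$. Using part \ref{fft2}, we find
\[
f(\tau)+\sum_{c\in\cR}\ \sum_{s\in\supp c\setminus E}c_s\,\omega_s(f)\,\lambda^c_s\longrightarrow0.
\]
For each $c$, the constants $c_s\omega_s(f)$ in the inner sum add up to zero, by part \ref{fft1}. By \eqref{equal}, each inner sum thus tends to zero. We obtain $f(\tau)=0$, a contradiction. This proves \eqref{border}.

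\subsubsection{Conclusion}

Lemma \ref{criterion} now gives a real state $\rho=\rho^\Gamma$ on $\C^{m_0}\ot\C^n$ with $\SN(\rho)\ge n-1$. Equality holds by \eqref{upper}. In view of \eqref{sizes}, we may regard $\rho$ as a state on $\C^m\ot\C^n$. The same construction with $n$ replaced by $2,\ldots,n-1$ gives the remaining values, and \eqref{upper} excludes the value $n$. Theorem \ref{unbalanced} follows.\qed

\section{The symmetric case}\label{sec:balanced}

The proof of Theorem \ref{balanced} starts from the system of \S\ref{the system}. We first place it in a large space of symmetric matrices. We then compress it to size $n-1$, losing about $2\sqrt{\dim L}$ in the border rank. The last of the $n$ coordinates is used to extend the resulting state to $\ell$ parties.

\subsection{Passing to symmetric matrices}\label{symmetrization}

Put $T=m_0+n$. For $a\in\R^{m_0}$ and $b\in\R^n$, let
\[
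[a,b]=\begin{pmatrix}aa^\tp&ab^\tp\\ ba^\tp&bb^\tp\end{pmatrix}\in S^2\C^T
\]
be the tensor square of $(a,b)$. Set $p_s'=[e_s,\beta_s]$ and $v'=\sum_sA_sp_s'$. Let $L'$ be spanned by the matrices $[a,b]$ and $[a,-b]$, where $a\ot b$ runs through the $6M$ generators of $L$, together with $[e_s,0]$ and $[0,\beta_s]$ for those $s$ with $A_s\ne0$. There are at most $2k$ such indices $s$, so
\begin{equation}\label{size sym}
\dim L'+1\le 24k\log_2k+4k+1\le27k\log_2k<108\,n\log_2(4n).
\end{equation}

Let $y\in S^2\C^T$ be orthogonal to $L'$, and let $y_0$ be its upper right block. We have
\[
\langle[a,b]-[a,-b],y\rangle=4\langle a\ot b,y_0\rangle,
\]
so $y_0$ is orthogonal to $L$. Moreover $\langle p_s',y\rangle=2\langle p_s,y_0\rangle$ whenever $A_s\ne0$. Thus the new system is admissible, by \S\ref{admissibility}.

The upper right block of any element of $v'+L'$ lies in $v+L$. Passing to a submatrix does not increase singular values, so \eqref{border} gives $\brk(v'+L')\ge n-1$.

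\subsection{Reducing the size}

An affine space of matrices is not compact, and we need to control its behaviour at infinity. For this we use limits of graphs. Let $x_i\colon\C^a\to\C^b$ be linear maps whose graphs converge to $\Lambda\in\Gr(a,a+b)$ and whose singular values converge in $[0,\infty]$. Then
\begin{equation}\label{graphs}
\begin{aligned}
\dim\big(\Lambda\cap(0\op\C^b)\big)&=\#\{j:\lim\nolimits_i\sigma_j(x_i)=\infty\},\\
a-\dim\big(\Lambda\cap(\C^a\op0)\big)&=\#\{j:\lim\nolimits_i\sigma_j(x_i)>0\}.
\end{aligned}
\end{equation}
Indeed, the singular value decomposition gives an orthonormal basis $(\cos\theta_j\,u_j,\ \sin\theta_j\,w_j)$ of the graph, with $\tan\theta_j=\sigma_j$, and these bases converge along a subsequence.

\begin{lem}\label{compression}
Let $\cA\subset S^2\C^T$ be an affine subspace with $\brk(\cA)\ge r\ge1$, and put $h=\lfloor\sqrt{\dim\cA+1}\rfloor$. There is a real $T\times r$ matrix $Q$ such that $\brk(Q^\tp\cA\, Q)\ge r-2h$.
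\end{lem}

\begin{proof}
We may assume $r>2h$. Consider the graphs of the matrices in the linear span of $\cA$, and their closure in $\Gr(T,2T)$. Let $\cX$ be the Zariski open subset of this closure defined by
\[
\dim\big(\Lambda\cap(0\op\C^T)\big)\le r,\qquad \dim\big(\Lambda\cap(\C^T\op0)\big)\le T-r.
\]
Then $\dim\cX\le\dim\cA+1<(h+1)^2$. For $\Lambda\in\cX$ and a complex $T\times r$ matrix $Q$, put
\[
K(\Lambda,Q)=\{(u,y)\in\C^r\op\C^T:\ (Qu,y)\in\Lambda,\ Q^\tp y=0\}.
\]

First we show that, for each $\Lambda\in\cX$, there is an injective $Q_0$ with $K(\Lambda,Q_0)=0$. As a limit of graphs of symmetric matrices, $\Lambda$ is Lagrangian for the standard symplectic form on $\C^T\op\C^T$. Let $D$ be its projection to the first summand and let $j$ be the codimension of $D$. Then $\Lambda\cap(0\op\C^T)$ is the annihilator of $D$, so $j\le r$. The rule $\gamma(\xi,\xi')=y^\tp\xi'$, for $(\xi,y)\in\Lambda$, defines a symmetric bilinear form on $D$ with radical $\Lambda\cap(\C^T\op0)$. Its rank is therefore at least $r-j$.

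Choose a subspace $D_1\subset D$ of dimension $r-j$ on which $\gamma$ is non-degenerate, and a complement $D_2$ of $D$ in $\C^T$. Let $Q_0$ have image $D_1\op D_2$. If $(u,y)\in K(\Lambda,Q_0)$, then $Q_0u$ lies in $D_1$ and $\gamma(Q_0u,D_1)=0$, so $u=0$. Then $y$ annihilates both $D$ and $D_2$, so $y=0$.

Next, for every $r\times r$ matrix $J$ we have
\begin{equation}\label{corank}
\dim K(\Lambda,Q_0J)\le2\dim\Ker J.
\end{equation}
Indeed, on $K(\Lambda,Q_0J)$ the map $(u,y)\mapsto Q_0^\tp y$ takes values in $\Ker J^\tp$. On the kernel of this map we have $(Ju,y)\in K(\Lambda,Q_0)=0$, that is, $y=0$ and $u\in\Ker J$.

The set $B_\Lambda=\{Q:\dim K(\Lambda,Q)>2h\}$ is a closed algebraic cone. By \eqref{corank}, its intersection with the linear space of matrices $Q_0J$ is contained in the locus $\dim\Ker J\ge h+1$, which has codimension $(h+1)^2$ in that linear space. Every irreducible component of $B_\Lambda$ contains the origin, so $B_\Lambda$ has codimension at least $(h+1)^2$ in the space of all $T\times r$ matrices. This exceeds $\dim\cX$. Hence the union of the sets $B_\Lambda$ is not Zariski dense, and we can choose a real matrix $Q$ outside it.

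Suppose that $\sigma_{r-2h}(Q^\tp x_iQ)\to0$ for some sequence $x_i\in\cA$. The numbers $\sigma_r(x_i)$ are bounded away from zero, so the same limit holds for $x_i'=x_i/\sigma_r(x_i)$. Pass to a subsequence along which the singular values of $x_i'$ converge in $[0,\infty]$ and the graphs $\Lambda_i$ of $x_i'$ converge to some $\Lambda$. As $\sigma_r(x_i')=1$, the formulas \eqref{graphs} show that $\Lambda\in\cX$.

There are subspaces $U_i\subset\C^r$ of dimension $2h+1$ on which the norm $\varepsilon_i$ of $Q^\tp x_i'Q$ tends to zero. The space $W_i=\{(u,x_i'Qu):u\in U_i\}$ has dimension $2h+1$. Each of its unit vectors $(u,y)$ satisfies $(Qu,y)\in\Lambda_i$ and $\|Q^\tp y\|\le\varepsilon_i$. So any limit of the $W_i$ in the Grassmannian is contained in $K(\Lambda,Q)$. This contradicts $Q\notin B_\Lambda$.
\end{proof}

\subsection{Extension to several parties}

The rescaling in the next proof is a version, for moments, of the one used by Reznick to rule out uniform denominators in Hilbert's 17th problem \cite{Rez}.

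\begin{lem}\label{extension}
Let $\rho_0$ be a totally symmetric operator on $\C^{n-1}\ot\C^{n-1}$ which is positive definite on $S^2\C^{n-1}$. For every $\ell\ge2$, there is a totally symmetric state on $(\C^n)^{\ot\ell}$ whose two-party marginal has Schmidt number at least $\SN(\rho_0)$.
\end{lem}

\begin{proof}
We define a linear functional $\mu$ on real polynomials of degree at most $2\ell$ in variables $\xi_1,\ldots,\xi_{n-1}$. On forms of odd degree, $\mu$ is zero. On quartic forms it is given by
\[
\mu(\xi_a\xi_b\xi_c\xi_d)=(\rho_0)_{ab,\,cd},
\]
which makes sense by total symmetry. On forms of degree $2j$ with $j\ne2$, it is $t_j$ times the standard Gaussian integral, for constants $t_j>0$ that we now choose.

Split the matrix of the bilinear form $\mu(fg)$, on polynomials of degree at most $\ell$, into blocks according to the degrees of $f$ and $g$. All diagonal blocks are positive definite. Take $t_1=1$. The blocks of degrees $1$ and $2$ are orthogonal, so together they form a positive definite matrix. Now add the degrees $0,3,4,\ldots,\ell$, in this order. When the degree $j$ is added, the new off-diagonal blocks involve only values of $\mu$ that are already fixed, while the new diagonal block is proportional to $t_j$. So the matrix stays positive definite if $t_j$ is large enough.

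Let $R>0$, and let $\xi_n$ denote the constant polynomial $R$. The operator on $(\C^n)^{\ot\ell}$ with entries
\[
\mu(\xi_{i_1}\cdots\xi_{i_\ell}\,\xi_{j_1}\cdots\xi_{j_\ell})
\]
is totally symmetric and non-zero. It is positive semidefinite because it is a Gram matrix. Its two-party marginal $\rho$ has entries
\[
\rho_{ab,\,cd}=\mu\big(\xi_a\xi_b\xi_c\xi_d\,(\xi_1^2+\cdots+\xi_{n-1}^2+R^2)^{\ell-2}\big).
\]
As $R\to\infty$, the compression of $R^{4-2\ell}\rho$ to $\C^{n-1}\ot\C^{n-1}$ converges to $\rho_0$. The operators of Schmidt number less than $\SN(\rho_0)$ form a closed set, so $\SN(\rho)\ge\SN(\rho_0)$ for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{balanced}}

Put $\kappa=\sqrt{n\log_2(4n)}$. If $n-21\kappa\le1$, the $\ell$-th tensor power of a real pure state has the required properties. So we may assume that $n>21\kappa$. Then $n>441$ and $\kappa>21$.

Apply Lemma \ref{compression} to the affine space $v'+L'$ of \S\ref{symmetrization}, with $r=n-1$. By Remark \ref{image} and \eqref{size sym}, we get an admissible system in $S^2\C^{n-1}$ of border rank at least
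\[
n-1-2\sqrt{108}\,\kappa\ \ge\ n-1-20.8\,\kappa\ \ge\ n-21\kappa.
\]
Lemma \ref{criterion} turns it into a totally symmetric operator $\rho_0$, positive definite on $S^2\C^{n-1}$, with $\SN(\rho_0)\ge n-21\kappa$. The theorem follows from Lemma \ref{extension}.\qed

\section{Further remarks}\label{sec:remarks}

Compressing the system of \S\ref{the system} on one side only gives a bound for every $m\ge n$. For $m=n$, it lowers the leading constant $21$ of Theorem \ref{balanced} to $7$, provided one asks only for invariance under partial transposition.

\begin{prop}\label{intermediate}
Let $m\ge n>e\ge1$ be integers such that $e(m-n+e+1)\ge48\,n\log_2(4n)$. There is a real state $\rho=\rho^\Gamma$ on $\C^m\ot\C^n$ with $\SN(\rho)\ge n-e$.
\end{prop}

\begin{proof}
Consider the closure of the set of graphs of the maps $x^\tp\colon\C^{m_0}\to\C^n$, for $x\in v+L$. Let $\cX$ be its open subset where $K_\Lambda=\Lambda\cap(\C^{m_0}\op0)$ has codimension at least $n-1$ in $\C^{m_0}$. Given $\Lambda\in\cX$, consider the $m\times m_0$ matrices $P$ for which the composition
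\[
\C^m\xrightarrow{\ P^\tp\ }\C^{m_0}\longrightarrow\C^{m_0}/K_\Lambda
\]
has rank less than $n-e$. They form a subvariety of codimension at least $e(m-n+e+1)$, which exceeds $\dim\cX$ by \eqref{sizes}. So there is a real $P$ for which the rank is at least $n-e$ for all $\Lambda\in\cX$.

Suppose that $\sigma_{n-e}(Px_i)\to0$ with $x_i\in v+L$. Along a subsequence, the graphs of $x_i^\tp$ converge to some $\Lambda$, and $\Lambda\in\cX$ by \eqref{border} and \eqref{graphs}. The maps $x_i^\tp P^\tp$ tend to zero on subspaces of $\C^m$ of codimension $n-e-1$. A limit of these subspaces is sent by $P^\tp$ into $K_\Lambda$, contrary to the choice of $P$. Hence $\brk(Pv+PL)\ge n-e$, and we conclude by Remark \ref{image} and Lemma \ref{criterion}.
\end{proof}

\begin{rem}
These states cannot be obtained by adding a qubit to a smaller PPT state. Let $\rho$ be a PPT state on $\C^m\ot\C^d$ and put $\psi_\pm=(1,\pm i)$. The operator
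\[
\rho\ot\proj{\psi_+}+\rho^\Gamma\ot\proj{\psi_-}
\]
on $\C^m\ot\C^{2d}$ is invariant under transposition of $\C^{2d}$. However, both summands have Schmidt number at most $d$, and so does their sum.
\end{rem}

Theorem \ref{unbalanced} has a dual form. Recall that a linear map $\Phi\colon M_n(\C)\to M_m(\C)$ is $r$-positive if and only if its Choi matrix $\Theta_\Phi=\sum_{a,b}\Phi(E_{ab})\ot E_{ab}$ satisfies $\langle x,\Theta_\Phi x\rangle\ge0$ for all $x$ of rank at most $r$. It is completely positive if and only if $\Theta_\Phi$ is positive semidefinite.

\begin{prop}
Let $n\ge3$ and $m\ge34\,n\log_2(4n)$. There is an $(n-2)$-positive map $\Phi\colon M_n(\C)\to M_m(\C)$ whose restriction to the real symmetric matrices has no completely positive extension.
\end{prop}

\begin{proof}
Take $\rho=\rho^\Gamma$ of Schmidt number $n-1$. Separating $\rho$ from the closed convex cone of operators of Schmidt number at most $n-2$, we get an $(n-2)$-positive map $\Phi$ with $\tr(\Theta_\Phi\rho)<0$. By invariance of $\rho$, we have
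\[
2\tr(\Theta_\Phi\rho)=\tr\big((\Theta_\Phi+\Theta_\Phi^\Gamma)\rho\big),\qquad
\Theta_\Phi+\Theta_\Phi^\Gamma=\sum_{a,b}\Phi(E_{ab}+E_{ba})\ot E_{ab}.
\]
So $\tr(\Theta_\Phi\rho)$ depends only on the restriction of $\Phi$ to the real symmetric matrices. For a completely positive map this number is non-negative, which proves the claim.
\end{proof}

\end{document}
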